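\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title[A Liouville Theorem for Homothetic Solutions]{An Elementary Proof of the Liouville Theorem for Homothetic Navier-Stokes Profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Binz and Coiculescu that the three-dimensional Navier-Stokes equations have no nontrivial homothetic forward self-similar solutions with sufficiently regular data. We work with the smooth profile and not with its blow-down limit, and the argument reduces to two vector identities and three integrations by parts. It needs only that the angular data is square-integrable. This condition cannot be relaxed to weak $L^2$.
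\end{abstract}

\maketitle

\section{Introduction}

We study solutions of the incompressible Navier-Stokes equations on $\R^3$,
\[
\partial_t u-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \dv u=0,
\]
of the forward self-similar form $u(x,t)=t^{-1/2}U(x/\sqrt t)$. The equations for $U$ are
\begin{equation}\label{SSNS}
\left\{
\begin{aligned}
-\mathcal AU+\dv(U\otimes U)+\nabla P&=0\\
\dv U&=0,
\end{aligned}
\right.
\qquad\text{where }\ \mathcal A=\Delta+\tfrac12(1+x\cdot\nabla).
\end{equation}
A \emph{profile} is a real vector field $U\in L^2_{\mathrm{loc}}(\R^3)\cap\mathcal S'(\R^3)$ that solves Equation \eqref{SSNS} for some distribution $P$. As in \cite{BC}, we say that it has \emph{data} $u_0$ if
\begin{equation}\label{DATA}
U_R:=R\,U(R\,\cdot)\longrightarrow u_0\quad\text{in }\mathcal S'(\R^3)\text{ as }R\to\infty.
\end{equation}

Jia and \v{S}ver\'{a}k constructed profiles with large data in \cite{JS2}, and showed in \cite{JS1} how a suitable instability of a profile leads to non-uniqueness of Leray-Hopf solutions. For the forced equations, Albritton, Bru\'{e}, and Colombo \cite{ABC} produced an instability by multiplying one fixed vector field by a large constant. Without a force, the multiples must themselves be profiles. This led Binz and Coiculescu \cite{BC} to the following notion.

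\begin{definition}
A profile $U$ is \textbf{homothetic} if $\beta U$ is a profile for some $\beta\in\R\setminus\{0,1\}$.
\end{definition}

Their main result \cite[Theorem 1.1]{BC} concerns homothetic profiles in the Morrey space $\mathcal M^3_q(\R^3)$, $2<q\le3$, with data $u_0=(v+fn)/|x|$, where $n=x/|x|$ and $v$ is tangent to $\Sph$. It has two cases:
\begin{enumerate}
\item $v\in W^{1,4/3}(\Sph)$ and $f\in L^4(\Sph)$;
\item $v,f\in C^\alpha(\Sph)$ with $\alpha>1/2$.
\end{enumerate}
In both, $f$ and $|v|^2+2p$ vanish, where $p/|x|^2$ is the Euler pressure of $u_0$. The full conclusion $U=u_0=0$ holds in case (2), and in case (1) if the zero set of $v$ is null or is closed with $C^2$ boundary. We prove the following.

\begin{theorem}\label{MAIN}
Let $U$ be a homothetic profile on $\R^3$ with data
\[
u_0(x)=\frac{b(x/|x|)}{|x|},\qquad b\in L^2(\Sph;\R^3).
\]
Then $U=0$ and $u_0=0$.
\end{theorem}

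This contains all of \cite[Theorem 1.1]{BC}. Indeed, $b=v+fn$ lies in $L^4(\Sph)$ in both cases, by the Sobolev embedding in the first. Hence $U$, $v$, and $f$ vanish, and then $\nabla(p/|x|^2)=0$ gives $p=0$. Neither the Morrey condition nor the condition on the zero set is needed.

The proof in \cite{BC} shows by compactness that $u_0$ is a weak stationary Euler flow, and then extends to low regularity an argument of Shvydkoy \cite{Sh} for the resulting system on the sphere (see also \cite{ASX}). The two cases are treated separately, the second with the commutator estimate of \cite{CET}, and each ends with an analysis of the zero set of $v$. We omit all of these steps by staying with $U$, which is smooth however rough $u_0$ may be. Set
\[
\omega=\curl U,\qquad H=P+\tfrac12|U|^2,\qquad \Gamma=x\cdot U,\qquad \rho=e^{|x|^2/4}.
\]
The main observation is that a homothetic profile satisfies
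\begin{equation}\label{KEY}
\nabla H=U\times\omega,\qquad \curl(\rho\,\omega)=\tfrac12\rho\,\nabla\Gamma .
\end{equation}
Normalize $H$ to vanish at infinity. Integrating over $\{H>\varepsilon\}$ shows that $H\le0$. The balance of radial momentum then forces $\Gamma=0$. At that point $\rho\,\omega$ is a gradient, and integrating over $\{H<-\varepsilon\}$ leads to $\omega=0$.

Several ingredients come from earlier work. Lemma \ref{SPLIT} and its proof are those of \cite[Lemmas 2.1 and 2.5]{BC}, and we include the proof to be self-contained. The order of the three steps (head pressure, radial part, tangential part) is the same as in \cite{Sh,BC}. Maximum principles for the head pressure of a self-similar profile go back to Ne\v{c}as, R\r{u}\v{z}i\v{c}ka, and \v{S}ver\'{a}k \cite{NRS} and Tsai \cite{T}, and appear for forward profiles in \cite{AGKR}. Extracting constraints from the viscous term by integrating along streamlines and vortex lines is the classical Prandtl-Batchelor idea \cite{Ba}. Radial momentum identities like the one in our second step were combined with a one-sided bound on the head pressure by Seregin and \v{S}ver\'{a}k \cite{SS}, and they underlie the Liouville theorems for Beltrami flows in \cite{N,CC,CW}.

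Binz and Coiculescu announced the case $b\in L^q(\Sph)$, $q>2$, of Theorem \ref{MAIN} in \cite[Section 1.1]{BC}, and left $q=2$ open. They indicate that their argument also avoids the Liouville theorem for the Euler equations. To our knowledge it has not appeared, so we cannot say how far it overlaps with ours. Our proof uses the viscosity in an essential way, and it does not recover their separate result on homogeneous Euler flows \cite[Theorem 1.2]{BC}.

\section{Structure of Homothetic Solutions}

In this section $U$ is as in Theorem \ref{MAIN}. Constants $C$ may depend on $b$, and $B_r$ is the ball of radius $r$ about the origin. We first separate the linear and nonlinear parts of Equation \eqref{SSNS}.

\begin{lemma}\label{SPLIT}
We have $U=e^{\Delta}u_0$. Both $U$ and $P$ are smooth, and
\begin{equation}\label{SYSTEM}
\mathcal AU=0,\qquad U\cdot\nabla U+\nabla P=0,\qquad \dv U=0.
\end{equation}
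\end{lemma}

\begin{proof}
Let $W=\mathcal AU$. Taking the curl of Equation \eqref{SSNS} for $U$ and for $\beta U$ and eliminating the quadratic term gives $(\beta^2-\beta)\curl W=0$. Also $\dv W=0$. Thus $W$ is harmonic and tempered, so it is a polynomial. By Equation \eqref{DATA},
\[
R\,W(R\,\cdot)=R^{-2}\Delta U_R+\tfrac12(U_R+x\cdot\nabla U_R)
\]
has a limit in $\mathcal S'$ as $R\to\infty$, which for a polynomial forces $W=0$.

It follows that $u(t)=t^{-1/2}U(\cdot/\sqrt t)$ solves the heat equation, with $u(t)\to u_0$ in $\mathcal S'$ as $t\to0$. The distribution $e^{t|\xi|^2}\widehat u(t)\in\mathcal D'(\R^3)$ is then independent of $t$ and equal to $\widehat u_0$. Hence $U=u(1)=e^\Delta u_0$ is smooth. What remains of Equation \eqref{SSNS} is the Euler equation, which shows that $P$ is smooth too.
\end{proof}

The next lemma is the only place where the integrability of $b$ matters.

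\begin{lemma}\label{DECAY}
After a constant is added to $P$,
\begin{equation}\label{HYP}
\lim_{|x|\to\infty}\big(|U(x)|+|P(x)|\big)=0,\qquad \int_{B_r}|U|^2\le Cr\quad\text{for all }r>0.
\end{equation}
\end{lemma}

\begin{proof}
The heat kernel at time one and its gradient are bounded by $Ce^{-|x|^2/8}$. The Cauchy-Schwarz inequality and polar coordinates $y=s\theta$ give
\begin{equation}\label{TUBES}
\begin{aligned}
|U(x)|^2+|\nabla U(x)|^2
&\le C\int_{\Sph}|b(\theta)|^2\int_0^\infty e^{-|x-s\theta|^2/8}\,ds\,d\theta\\
&\le C\int_{\Sph}|b(\theta)|^2e^{-|x\times\theta|^2/8}\,d\theta,
\end{aligned}
\end{equation}
because $|x-s\theta|^2=|x\times\theta|^2+(s-x\cdot\theta)^2$. Since $\int_{B_r}e^{-|x\times\theta|^2/8}dx\le Cr$, the energy bound follows.

Let $I(x)=\int_{\R^3}|x-y|^{-2}|\nabla P(y)|\,dy$. By the Euler equation, $|\nabla P|$ also obeys the bound \eqref{TUBES}. Write $x',y'$ for the projections of $x,y$ onto $\theta^\perp$. Integrating first in the direction $\theta$, we find
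\[
\int_{\R^3}\frac{e^{-|y\times\theta|^2/8}}{|x-y|^2}\,dy
=\pi\int_{\theta^\perp}\frac{e^{-|y'|^2/8}}{|x'-y'|}\,dy'\le\frac{C}{1+|x'|}.
\]
Therefore
\[
|U(x)|^2+I(x)\le C\int_{\Sph}\frac{|b(\theta)|^2}{1+|x\times\theta|}\,d\theta .
\]
The right side tends to zero as $|x|\to\infty$, since $|b|^2\in L^1(\Sph)$ and $|x\times\theta|\ge|x|^{1/2}$ outside a set of $\theta$ of area $O(|x|^{-1})$.

Finally, for any ball $B$ and any $x\in B$, the standard potential estimate \cite[Lemma 7.16]{GT} states that
\[
\Big|P(x)-\frac1{|B|}\int_BP\Big|\le\frac2\pi\int_B\frac{|\nabla P(y)|}{|x-y|^2}\,dy.
\]
Choosing a ball that contains two given points $x,z$ gives $|P(x)-P(z)|\le I(x)+I(z)$. So $P$ has a finite limit at infinity, which we subtract.
\end{proof}

\begin{remark}
Under the hypotheses of \cite[Theorem 1.1]{BC}, Lemma \ref{DECAY} is nearly immediate. There $b\in L^4(\Sph)$, so $u_0\in L^2(\R^3)+L^4(\R^3)$ and $U,\nabla U\in L^4\cap L^\infty$. Then $\nabla P\in L^2\cap L^\infty$, and $P-c\in L^6$ for some constant $c$ by the Sobolev inequality. Being Lipschitz, $U$ and $P-c$ vanish at infinity. The energy bound follows from the Morrey condition and H\"older's inequality.
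\end{remark}

\section{Triviality of Homothetic Solutions}

By Lemmas \ref{SPLIT} and \ref{DECAY}, the following proposition gives $U=0$ in Theorem \ref{MAIN}, and then $u_0=0$ by Equation \eqref{DATA}.

\begin{proposition}\label{CORE}
If $(U,P)$ is a smooth solution of Equation \eqref{SYSTEM} on $\R^3$ that satisfies \eqref{HYP}, then $U=0$.
\end{proposition}

\subsection{The Identities}
The first identity in Equation \eqref{KEY} is the Euler equation in Bernoulli's form. For the second, we use
\[
\Delta U=-\curl\omega,\qquad U+x\cdot\nabla U=\nabla\Gamma-x\times\omega
\]
to rewrite $\mathcal AU=0$ as $\curl\omega+\frac12x\times\omega=\frac12\nabla\Gamma$. Since $\nabla\rho=\frac12\rho x$, multiplying by $\rho$ gives the claim.

We record two consequences. First,
\[
\dv(\rho\nabla H)=\dv(U\times\rho\,\omega)=\rho|\omega|^2-U\cdot\curl(\rho\,\omega),
\]
which is to say
\begin{equation}\label{HEAD}
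\Delta H+\tfrac12x\cdot\nabla H=|\omega|^2-\tfrac12U\cdot\nabla\Gamma .
\end{equation}
Second, let $g\in C^1(\R)$ vanish near $0$. Since $H\to0$ at infinity, $g(H)$ has compact support. The fields $g(H)U$ and $g(H)\omega$ are divergence free, because $\nabla H$ is orthogonal to both $U$ and $\omega$. Hence
\begin{equation}\label{ORTH}
\int_{\R^3}g(H)\,U\cdot\nabla\phi=\int_{\R^3}g(H)\,\omega\cdot\nabla\phi=0
\qquad\text{for all }\phi\in C^\infty(\R^3).
\end{equation}

\subsection{The Liouville Theorem}

\begin{proof}[Proof of Proposition \ref{CORE}]
\emph{Step 1: $H\le0$.} Let $\varepsilon>0$ and $h=(H-\varepsilon)_+$. Multiply Equation \eqref{HEAD} by $h^2$ and integrate by parts. The term containing $\Gamma$ drops out by Equation \eqref{ORTH}, leaving
\[
\int_{\R^3}\Big(2h|\nabla H|^2+\tfrac12h^3+h^2|\omega|^2\Big)=0.
\]
Thus $h=0$ for every $\varepsilon>0$.

\smallskip
\emph{Step 2: $\Gamma=0$.} Write $U_n=U\cdot n=\Gamma/|x|$ and $\langle F\rangle(r)=\int_{\Sph}F(r\theta)\,d\theta$. Away from the origin, the Euler equation gives
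\[
\dv(U_nU+Pn)=\frac{|U|^2-U_n^2+2P}{|x|}=\frac{2H-U_n^2}{|x|}.
\]
The field $U_nU+Pn$ is bounded near the origin, so with $m=\langle U_n^2+P\rangle$ the divergence theorem yields
\begin{equation}\label{VIRIAL}
r^2m(r)=\int_{B_r}\frac{2H-U_n^2}{|x|}\,dx.
\end{equation}
Differentiating in $r$, we see that the pressure cancels:
\[
rm'=\langle2H-U_n^2\rangle-2m=\langle|U|^2-3U_n^2\rangle.
\]
By \eqref{HYP}, $m(r)\to0$ as $r\to\infty$. Integrating from infinity and summing the energy bound over dyadic shells gives
\[
|m(r)|\le2\int_{|x|>r}\frac{|U|^2}{|x|^3}\,dx\le\frac{C}{r^2}.
\]
So the left side of Equation \eqref{VIRIAL} is bounded. As $H\le0$, we conclude that
\[
\int_0^\infty\langle\Gamma^2\rangle\,\frac{dr}{r}=\int_{\R^3}\frac{U_n^2}{|x|}\,dx<\infty.
\]
On the other hand, $\dv(\rho\nabla\Gamma)=0$ by Equation \eqref{KEY}, and so
\[
r^2e^{r^2/4}\frac{d}{dr}\langle\Gamma^2\rangle=\int_{B_r}\dv\big(\rho\nabla(\Gamma^2)\big)=2\int_{B_r}\rho|\nabla\Gamma|^2\ge0.
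\]
A nonnegative, nondecreasing function that is integrable against $dr/r$ on $(0,\infty)$ is zero. Hence $\Gamma=0$.

\smallskip
\emph{Step 3: $U=0$.} Equation \eqref{KEY} now says that $\rho\,\omega$ is curl free, so $\rho\,\omega=\nabla\phi$ for a smooth function $\phi$. With this $\phi$, Equation \eqref{ORTH} gives
\[
\int_{\R^3}(-H-\varepsilon)_+^2\,\rho|\omega|^2=0\qquad\text{for every }\varepsilon>0.
\]
Thus $\omega=0$ wherever $H\neq0$, and $\nabla(H^2)=2H\,U\times\omega=0$ everywhere. Since $H$ vanishes at infinity, $H=0$. Equation \eqref{HEAD} reduces to $|\omega|^2=0$. Then $U$ is harmonic and vanishes at infinity, so $U=0$.
\end{proof}

\section{An Example at the Endpoint}

The Oseen vortex, viewed as a three-dimensional flow as in \cite[Section 4.2]{BC}, shows that Theorem \ref{MAIN} is sharp. With $s^2=x_1^2+x_2^2$, let
\[
U(x)=\frac{1-e^{-s^2/4}}{s^2}\,(-x_2,x_1,0).
\]
This is a circular flow, so it solves the stationary Euler equations. Moreover $\Gamma=0$, and $\rho\,\omega=\frac12e^{x_3^2/4}e_3$ is curl free, so $\mathcal AU=0$ by the computation in Section 3.1. Every multiple of $U$ is therefore a profile. The data of $U$ is $u_0=(-x_2,x_1,0)/s^2$, for which
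\[
|b(\theta)|=(\theta_1^2+\theta_2^2)^{-1/2}.
\]
This function lies in $L^{2,\infty}(\Sph)$, and so in $L^q(\Sph)$ for every $q<2$. The conclusions of Steps 1 and 2 hold for this example, with $H$ normalized to vanish as $s\to\infty$. Step 3 fails because the sets $\{H<-\varepsilon\}$ are, for small $\varepsilon$, infinite cylinders, along which the vortex lines escape to infinity.

\begin{thebibliography}{99}

\bibitem{ASX} K. Abe, N. Sato, and C. Xie, \emph{Minus one homogeneous Euler flows are geodesible}, arXiv:2606.18655 (2026).

\bibitem{ABC} D. Albritton, E. Bru\'{e}, and M. Colombo, \emph{Non-uniqueness of Leray solutions of the forced Navier-Stokes equations}, Ann. of Math. \textbf{196} (2022), 415--455.

\bibitem{AGKR} D. Albritton, J. Guillod, M. Korobkov, and X. Ren, \emph{Forward self-similar solutions to the 2D Navier-Stokes equations}, arXiv:2601.03161 (2026).

\bibitem{Ba} G. K. Batchelor, \emph{On steady laminar flow with closed streamlines at large Reynolds number}, J. Fluid Mech. \textbf{1} (1956), 177--190.

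\bibitem{BC} T. Binz and M. P. Coiculescu, \emph{Homothetic self-similar solutions to the incompressible Navier-Stokes equations}, arXiv:2607.12159 (2026).

\bibitem{CC} D. Chae and P. Constantin, \emph{Remarks on a Liouville-type theorem for Beltrami flows}, Int. Math. Res. Not. (2015), 10012--10016.

\bibitem{CW} D. Chae and J. Wolf, \emph{On the Liouville theorem for weak Beltrami flows}, Nonlinearity \textbf{29} (2016), 3417--3425.

\bibitem{CET} P. Constantin, W. E, and E. S. Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. \textbf{165} (1994), 207--209.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{JS2} H. Jia and V. \v{S}ver\'{a}k, \emph{Local-in-space estimates near initial time for weak solutions of the Navier-Stokes equations and forward self-similar solutions}, Invent. Math. \textbf{196} (2014), 233--265.

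\bibitem{JS1} H. Jia and V. \v{S}ver\'{a}k, \emph{Are the incompressible 3d Navier-Stokes equations locally ill-posed in the natural energy space?}, J. Funct. Anal. \textbf{268} (2015), 3734--3766.

\bibitem{N} N. Nadirashvili, \emph{Liouville theorem for Beltrami flow}, Geom. Funct. Anal. \textbf{24} (2014), 916--921.

\bibitem{NRS} J. Ne\v{c}as, M. R\r{u}\v{z}i\v{c}ka, and V. \v{S}ver\'{a}k, \emph{On Leray's self-similar solutions of the Navier-Stokes equations}, Acta Math. \textbf{176} (1996), 283--294.

\bibitem{SS} G. Seregin and V. \v{S}ver\'{a}k, \emph{Navier-Stokes equations with lower bounds on the pressure}, Arch. Ration. Mech. Anal. \textbf{163} (2002), 65--86.

\bibitem{Sh} R. Shvydkoy, \emph{Homogeneous solutions to the 3D Euler system}, Trans. Amer. Math. Soc. \textbf{370} (2018), 2517--2535.

\bibitem{T} T.-P. Tsai, \emph{On Leray's self-similar solutions of the Navier-Stokes equations satisfying local energy estimates}, Arch. Ration. Mech. Anal. \textbf{143} (1998), 29--51.

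\end{thebibliography}

\end{document}
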